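# Well-posedness and instability for the cubic Schrödinger equation on compact metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a circle, the cubic Schrödinger equation is well posed in $L^2$ because the $L^4$ Strichartz estimate holds without loss of derivatives. We find the optimal replacement for these facts in the class of all compact metric graphs. On every such graph we prove Strichartz estimates with a loss of derivatives, and local well-posedness in $H^s$ for $s>1/4$. This is done by continuing the path expansion of the heat kernel to complex times. We then show that neither the loss nor the exponent $1/4$ can be lowered. If the numbers of independent cycles and of leaves add up to $m\ge3$, then for a residual set of edge lengths the flow is not uniformly continuous in $H^s$ for $0\le s<s_m$, where $s_m\ge1/12$ and $s_m\to1/4$. In particular, the $L^2$ theory already fails on stars with three edges. The obstruction is a long approximate arithmetic progression of eigenvalues, which carries a wave packet that does not disperse.

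**Contents.** 1. Introduction. 2. $L^1$–$L^\infty$ estimates for the operator $e^{z\Delta}$ and proof of Theorem 1.3. 3. Progressions of eigenvalues and proof of Theorem 1.4. 4. Local existence of solutions. 5. Instability of the flow. Appendix A. Functional spaces on metric graphs.

## 1. Introduction

### 1.1. Overview

The nonlinear Schrödinger equation on a metric graph models waves in branched optical fibers and condensates in branched traps [18]. Its Cauchy theory for rough data rests on space-time estimates for the linear flow. On the circle, Bourgain [7] proved well-posedness of the cubic equation in $L^2$ using

$$\|e^{it\Delta}f\|_{L^4([0,1]\times\mathbb T)}\le C\|f\|_{L^2(\mathbb T)}.$$

Banica and Ignat [3] obtained an $L^2$ theory on trees whose external edges are half-lines. Dispersive properties of more general graphs were raised as open problems in [3, Section 5] and [16].

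On a compact graph, Sobolev embedding gives well-posedness in $H^s$ for $s>1/2$. This paper answers two questions about what happens below that level. Does the $L^2$ theory extend to compact graphs? If not, what is the least regularity that works on all of them?

### 1.2. Description of the model on graphs

Let $\Gamma$ be a connected metric graph with a finite edge set $\mathcal E$ and lengths $L=(L_e)\in(0,\infty)^{\mathcal E}$. Loops and multiple edges are allowed. We write $|\Gamma|=\sum_eL_e$.

The Neumann–Kirchhoff Laplacian $\Delta$ acts as $\partial_x^2$ on each edge. Functions in its domain are continuous, and their outgoing derivatives add up to zero at each vertex. We put $H^s=\operatorname{dom}(1-\Delta)^{s/2}$ and study

$$i\partial_tu+\Delta u=\mu|u|^2u,\qquad u(0)=u_0,\qquad \mu\in\{-1,1\},\tag{1.1}$$

understood in Duhamel form. By eigenvalues we mean those of $-\Delta$.

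Let $m$ be the first Betti number of $\Gamma$ plus the number of vertices of degree one. For $m\ge3$ set

$$r=\max\{3,m-1\},\qquad \gamma=1-\frac2r\in\Big[\frac13,1\Big).\tag{1.2}$$

For example, a star with $m$ edges has this value of $m$.

### 1.3. Main results

The first result concerns well-posedness.

**Theorem 1.1.** *Let $\Gamma$ be a compact metric graph.*

(1) *Let $1/4<s\le1$. For every $R>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^s}\le R$, equation (1.1) has a unique solution in $C([0,T];H^s)\cap L^4([0,T];L^\infty)$. The map $u_0\mapsto u$ is Lipschitz from this ball into this space.*

(2) *If all edge lengths are integer multiples of one number, the same holds for $s=0$, with $L^4([0,T]\times\Gamma)$ in place of $L^4([0,T];L^\infty)$.*

The second result shows that the dense set of lengths in part (2) is exceptional in the sense of Baire category.

**Theorem 1.2.** *Fix a graph with $m\ge3$. There is a dense $G_\delta$ set $\mathcal L\subset(0,\infty)^{\mathcal E}$ such that the following hold for every $L\in\mathcal L$.*

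(1) *Let $1\le p\le\infty$ and $2<q\le\infty$. The estimate*

$$\|e^{it\Delta}f\|_{L^p([0,1];L^q(\Gamma))}\le C\|f\|_{H^\sigma}\tag{1.3}$$

*fails for every $\sigma<\gamma\big(\frac14-\frac1{2q}\big)$.*

(2) *Let $0\le s<\gamma/4$ and $\mu=\pm1$. There is $c>0$ such that for every $\delta>0$ there are times $t_n\to0^+$ and solutions $u_n,\tilde u_n\in C([0,t_n];H^1)$ of (1.1) with*

$$\|u_n(0)\|_{H^s},\ \|\tilde u_n(0)\|_{H^s}\le\delta,\qquad \|u_n(0)-\tilde u_n(0)\|_{H^s}\to0,$$

$$\|u_n(t_n)-\tilde u_n(t_n)\|_{H^s}\ge c\delta .$$

Since $\gamma\to1$ as $m\to\infty$, the infimum of the exponents $s\ge0$ for which (1.1) is well posed with a uniformly continuous flow on every compact metric graph is exactly $1/4$.

Theorem 1.1(1) is derived from the following estimate. By Theorem 1.2(1), its exponent is optimal in the class of compact graphs.

**Theorem 1.3.** *Let $2<q\le\infty$, $p\geq1$ and $\frac2p+\frac1q\ge\frac12$. On every compact metric graph, (1.3) holds for all $\sigma>\frac14-\frac1{2q}$.*

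Theorem 1.2 is derived from a statement about the spectrum. Given functions $\varphi_j$, write

$$I_{j_1j_2j_3j_4}=\int_\Gamma\varphi_{j_1}\overline{\varphi_{j_2}}\,\varphi_{j_3}\overline{\varphi_{j_4}}\,dx .$$

A quadruple is *resonant* if $j_1-j_2+j_3=j_4$. A resonant quadruple is *degenerate* if $j_1\in\{j_2,j_4\}$.

**Theorem 1.4.** *Let $m\ge3$ and $n\ge10$. Let $\mathcal O_n$ be the set of lengths $L$ for which there exist numbers $N>n$, $\lambda\in\mathbb R$, $\omega>N$, $\kappa>(3|\Gamma|)^{-1}$, and simple eigenvalues $k_j^2$ with normalized eigenfunctions $\varphi_j$, indexed by $|j|\le J:=\lfloor N^{\gamma/2-1/n}\rfloor$, such that*

(a) *$N/2<k_j<2N$ and $|k_j^2-\lambda-j\omega|<1/n$;*

(b) *every eigenvalue other than $k_j^2$ is at distance greater than $N^{1-1/n}$ from $k_j^2$;*

(c) *$|I_{j_1j_2j_3j_4}-\kappa|<1/n$ for all nondegenerate resonant quadruples.*

*Then $\mathcal O_n$ is open and dense.*

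We close with a review of related work.

The starting point is the paper of Shemtaga, Shen and Sukhtaiev [20] on Keller–Segel systems. They estimate the heat semigroup on a compact graph from the path expansion of its kernel [19, 5], using that Gaussian decay dominates the exponential growth of the number of paths. A contraction argument then gives well-posedness. We run the same estimate at complex times. The passage from dispersion on short time intervals to Strichartz estimates with loss follows Burq, Gérard and Tzvetkov [9].

Dispersive estimates on various graphs with half-lines are proved in [3, 1, 2]. We are not aware of earlier Strichartz estimates, well-posedness results below $H^{1/2}$, or instability results of the above type for general compact graphs.

The exponent $1/4$ is also the threshold on the sphere $S^2$ [8, 10], where the instability comes from concentration of single eigenfunctions. On a compact graph normalized eigenfunctions are uniformly bounded, so a different source of concentration is needed. Theorem 1.4 supplies it. Its proof uses the secular manifold of Barra and Gaspard [4], and the device of giving some edges a phase in $2\pi\mathbb Z$, which appears in [13, 14]. The final decoherence argument is of the kind used in [8, 11].

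We do not settle the endpoint $s=1/4$, the exact threshold of an individual graph, or the case of Lebesgue almost every $L$.

**Outline of the paper.** Theorems 1.3 and 1.4 are proved in Sections 2 and 3. Sections 4 and 5 contain the proofs of Theorems 1.1 and 1.2, each preceded by an outline. Appendix A collects three elementary inequalities.

## 2. $L^1$–$L^\infty$ estimates for the operator $e^{z\Delta}$ and proof of Theorem 1.3

Let $\pm e$ denote the two orientations of an edge $e$. If a directed edge $b$ ends at the vertex $v$ at which $b'$ begins, set

$$S_{bb'}=\frac2{\deg v}-\delta_{b',-b}.$$

For all other pairs set $S_{bb'}=0$. The matrix $S$ is orthogonal.

A path $P$ from $x$ to $y$ moves along the edges and may turn only at vertices. Let $|P|$ be its length, and let $S_P$ be the product of the coefficients $S_{bb'}$ at the vertices it visits. By [19] and [5] (see also [20, Section 2]), for $z>0$ the kernel of $e^{z\Delta}$ is

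$$K_z(x,y)=\frac1{\sqrt{4\pi z}}\sum_{P:x\to y}S_P\,e^{-|P|^2/4z}.\tag{2.1}$$

*Proof of Theorem 1.3.* Let $D$ be the largest vertex degree. At most $2D^n$ paths from $x$ to $y$ make $n$ vertex visits, and each has length at least $(n-1)\min_eL_e$. Hence

$$\sup_{x,y}\sum_{P:x\to y}e^{-a|P|^2}<\infty\qquad\text{for every }a>0.\tag{2.2}$$

Since $|S_P|\le1$, the series (2.1) converges locally uniformly in $\operatorname{Re}z>0$. By analytic continuation it is the kernel of $e^{z\Delta}$ there.

Let $0<|t|\le h\le1$ and $z=2h^2+it$. Then $|z|^2\le5h^2$, so $\operatorname{Re}(1/4z)\ge1/10$. Now (2.1) and (2.2) give

$$\|e^{(2h^2+it)\Delta}\|_{L^1\to L^\infty}\le C|t|^{-1/2},\qquad0<|t|\le h,\tag{2.3}$$

with $C$ independent of $h$.

By Hölder's inequality in time we may assume $\frac2p+\frac1q=\frac12$. We use the following case of [17, Theorem 1.2]. If operators $V(t)$ are uniformly bounded on $L^2$ and $\|V(t)V(t')^*\|_{L^1\to L^\infty}\le C|t-t'|^{-1/2}$, then $\|V(t)g\|_{L^p_tL^q_x}\le C'\|g\|_2$ for all such pairs, including $(4,\infty)$.

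By (2.3), this applies to $V(t)=\mathbf 1_{\mathcal I}(t)e^{(h^2+it)\Delta}$ for any interval $\mathcal I$ of length $h$. Take $h=1/N$ with $N\ge1$ dyadic, and cover $[0,1]$ by $N$ such intervals. We obtain

$$\|e^{it\Delta}e^{h^2\Delta}g\|_{L^p([0,1];L^q)}\le CN^{1/p}\|g\|_2 .$$

Write $f=\sum_Nf_N$, where $f_N$ is the spectral projection of $f$ to $\sqrt{-\Delta}\in[N,2N)$, with $[0,2)$ used for $N=1$. Then $f_N=e^{h^2\Delta}g_N$ with $\|g_N\|_2\le e^4\|f_N\|_2$. Summing over $N$ gives (1.3) for $\sigma>\frac1p=\frac14-\frac1{2q}$. ∎

## 3. Progressions of eigenvalues and proof of Theorem 1.4

For $\theta\in\mathbb R^{\mathcal E}$ let $U(\theta)$ be the unitary matrix with entries $U_{b'b}=S_{bb'}e^{i\theta_b}$, where $\theta_{\pm e}=\theta_e$. For $k>0$, the formula

$$\varphi|_e(x)=w_ee^{ikx}+w_{-e}e^{ik(L_e-x)}\tag{3.1}$$

is an isomorphism from $\ker(1-U(kL))$ onto $\ker(\Delta+k^2)$; see [6].

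Call a point *regular* if $1$ is a simple eigenvalue of $U$ there. Near a regular point this eigenvalue continues as $e^{iF(\theta)}$, with $F$ real analytic and vanishing at the point. It has a real analytic unit eigenvector $w(\theta)$. First order perturbation theory gives

$$\partial_eF=|w_e|^2+|w_{-e}|^2 .$$

Thus $L\cdot\nabla F>0$, and the equation

$$F(\theta+\rho L)=0\tag{3.2}$$

defines locally a real analytic function $\rho=\rho(\theta,L)$, which vanishes where $F(\theta)=0$. If $KL\equiv\theta\pmod{2\pi}$ with $K$ large, then $(K+\rho(\theta,L))^2$ is an eigenvalue.

We first compute the zero set of $F$ on a subspace. Remove from $\Gamma$ the pendant edges together with their endpoints of degree one, and choose a spanning tree $\mathcal T$ of what remains. Exactly $m$ edges of $\Gamma$ lie outside $\mathcal T$. Put $\nu_e=1$ for the pendant ones and $\nu_e=2$ for the others, and define

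$$\mathcal S=\{\theta:\theta_e=0\text{ for }e\in\mathcal T\},\qquad G(\theta)=\sum_{e\notin\mathcal T}\nu_e\tan\frac{\theta_e}{\nu_e}.$$

**Lemma 3.1.** *Let $\theta^0\in\mathcal S$ satisfy $G(\theta^0)=0$ and $\sin(2\theta^0_e/\nu_e)\ne0$ for $e\notin\mathcal T$. Then $\theta^0$ is regular, and $F=fG$ on $\mathcal S$ near $\theta^0$, with $f>0$ real analytic.*

*Proof.* Let $\theta\in\mathcal S$ be close to $\theta^0$. By (3.1), $\ker(1-U(\theta))$ is the space of solutions of $-\varphi''=\varphi$ satisfying the vertex conditions on the graph with positive lengths congruent to $\theta$ modulo $2\pi$.

On an edge of $\mathcal T$, both $\varphi$ and $\varphi'$ take the same value at the two ends. So $\varphi$ has a common value $\varphi_0$ at all vertices of $\mathcal T$. On $e\notin\mathcal T$, the function $\varphi$ is determined by $\varphi_0$, and its outgoing derivatives at the ends of $e$ lying in $\mathcal T$ add up to $\varphi_0\nu_e\tan(\theta_e/\nu_e)$.

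The derivatives along the edges of $\mathcal T$ must form a flow that balances these sources. On a tree such a flow exists exactly when the sources add up to zero, and it is then unique. Therefore the kernel is one-dimensional if $G(\theta)=0$, and trivial otherwise.

When $G(\theta)=0$, the solution does not vanish identically on any $e\notin\mathcal T$, so $\partial_eF>0$ for these edges. Also $\partial_eG>0$. Hence $F|_{\mathcal S}$ and $G$ are defining functions of the same hypersurface with the same orientation. ∎

The next lemma finds a direction in which the curvature of $\{F=0\}$ cancels, to high order, the curvature of the dispersion relation $k\mapsto k^2$.

**Lemma 3.2.** *Let $m\ge3$ and $L^0\in(0,\infty)^{\mathcal E}$. There are a regular point $\theta^*$ and $a\in\mathbb R^{\mathcal E}$ such that*

$$y^2+2\rho(\theta^*+ya,L^0)=O(y^r)\qquad\text{as }y\to0.\tag{3.3}$$

*If $m\ge5$, they can be chosen so that the map sending $\theta$ to the Taylor coefficients of orders $0,\dots,r-1$ of $y\mapsto y^2+2\rho(\theta+ya,L^0)$ is a submersion at $\theta^*$.*

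*Proof.* We suppress $L^0$ from the notation, and number the edges outside $\mathcal T$ by $1,\dots,m$.

**Case $m\in\{3,4\}$.** Here $r=3$. Choose $\theta^*\in\mathcal S$ so that the numbers $t_e=\tan(\theta_e^*/\nu_e)$ are nonzero, $t_1,t_2>0$ and $\sum\nu_et_e=0$. Let $a\ne0$ be supported on the edges $1,2$ and satisfy $a\cdot\nabla G(\theta^*)=0$. The Hessian of $G$ is diagonal, with positive entries at these two edges. So $G(\theta^*+ya)=c_1y^2+O(y^3)$ with $c_1>0$. By Lemma 3.1 and (3.2), $\rho(\theta^*+ya)=-c_2y^2+O(y^3)$ with $c_2>0$. Rescale $a$ so that $c_2=1/2$.

**Case $m\ge5$.** Here $r=m-1$. We say that a family of functions of $z$ is *spanning* if their Taylor polynomials of degree $r-1$ at $0$ span all polynomials of degree at most $r-1$.

*Step 1.* Take distinct nonzero real numbers $z_1,\dots,z_m$, and write

$$\frac{z^{m-1}}{\prod_e(z-z_e)}=\sum_{e=1}^m\frac{c_e}{z-z_e},\qquad c_e\ne0 .$$

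Put $\xi_e=\nu_e/c_e$ and

$$G_\eta(z;x)=\sum_{e=1}^m\nu_e\,\eta\cot\big(\eta\xi_e(z-x_e)\big).$$

This function is analytic near $\eta=0$, $z=0$, $x=(z_e)$, and $G_0(z;x)=\sum c_e/(z-x_e)$. At $\eta=0$ and $x=(z_e)$ it is $O(z^r)$. Moreover, the functions $\partial_{x_e}G_0=c_e(z-z_e)^{-2}$ are spanning, by the Vandermonde determinant. By the implicit function theorem, both properties hold for some small $\eta>0$ and some $x$ close to $(z_e)$.

Define $\theta^0,b\in\mathcal S$ by

$$\theta^0_e+zb_e=\nu_e\Big(\frac\pi2+\eta\xi_e(z-x_e)\Big),\qquad e\notin\mathcal T .$$

Then $G(\theta^0+zb)=-\eta^{-1}G_\eta(z;x)=O(z^r)$, and the functions $\partial_eG(\theta^0+zb)$ are spanning. Lemma 3.1 applies at $\theta^0$ because $\eta$ is small and $x_e\ne0$.

*Step 2.* By Lemma 3.1, $F(\theta^0+zb)=O(z^r)$, and hence $\rho(\theta^0+zb)=O(z^r)$. Differentiating (3.2), we get for $e\notin\mathcal T$

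$$\partial_e\rho(\theta^0+zb)=-\frac{f\,\partial_eG}{L^0\cdot\nabla F}(\theta^0+zb)+O(z^r).$$

Multiplication by a function that is nonzero at $z=0$ preserves the spanning property, so these functions are spanning.

Consider the map sending $\theta$ to the Taylor coefficients of orders $0,\dots,r-1$ of $z\mapsto\varepsilon^2z^2+2\rho(\theta+zb)$. For $\varepsilon=0$ it vanishes at $\theta^0$ and is a submersion there. So for small $\varepsilon>0$ it has a zero $\theta^*$ near $\theta^0$ at which it is still a submersion. Since $\rho(\theta^*)=0$, the point $\theta^*$ is regular. Set $y=\varepsilon z$ and $a=b/\varepsilon$. ∎

*Proof of Theorem 1.4.* Eigenvalues depend continuously on $L$, and by (3.1) so do suitably chosen eigenfunctions of simple positive eigenvalues. All inequalities in the statement are strict. Therefore $\mathcal O_n$ is open.

For density it suffices to approximate each $L^0$ with $QL^0\in2\pi\mathbb Z^{\mathcal E}$ for some integer $Q\ge1$. Fix such $L^0,Q$, and take $\theta^*,a$ from Lemma 3.2. Below, $N\to\infty$ through multiples of $Q$, and $h=N^{-1/2}$. Constants may depend on $L^0,Q,\theta^*,a,n$, and all error terms are uniform in $|j|\le J$.

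**Step 1: choice of the lengths.** Choose $a_N\in2\pi h\mathbb Z^{\mathcal E}$ with $a_N-a=O(h)$. For $\theta$ near $\theta^*$ put

$$L=L^0+ha_N+h^2\theta .$$

Then $L\to L^0$ and $NL\equiv\theta\pmod{2\pi}$. With $y=Qjh$ we have

$$(N+Qj)L\equiv\theta+y(a_N+h\theta)\pmod{2\pi},\qquad |y|\le QN^{-1/r-1/n}.$$

Thus, for $\rho=\rho(\theta+y(a_N+h\theta),L)$, the number $k_j=N+Qj+\rho$ is the square root of an eigenvalue. Expanding the square,

$$k_j^2=N^2+2NQj+N\Lambda(y),\qquad\Lambda(y)=y^2+2\rho+2hy\rho+h^2\rho^2 .$$

The function $\Lambda$ is analytic in $y$ and in the parameters $(\theta,a_N,h)$. At the parameter value $(\theta^*,a,0)$ it is the left side of (3.3).

If $m\ge5$, the implicit function theorem gives $\theta=\theta_N\to\theta^*$ for which $|\Lambda(y)|\le C|y|^r$. If $m\le4$, take $\theta=\theta^*$. Then $\Lambda''(0)=O(h)$, so $\Lambda$ differs from its linear Taylor polynomial by $O(hy^2+|y|^3)$.

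In both cases put $\lambda=N^2+N\Lambda(0)$ and $\omega=2NQ+NQh\Lambda'(0)$. The bound on $y$ gives

$$k_j^2-\lambda-j\omega=o(1),\qquad k_j=N+Qj+o(1),\qquad k_jL\to\theta^*\pmod{2\pi}.\tag{3.4}$$

Also $\omega>N$ for large $N$. This proves (a).

**Step 2: the gap.** Near $\theta^*$, the only eigenvalue of $U$ close to $1$ is $e^{iF}$, and $F$ increases strictly in the direction $L$. Hence $k_j^2$ is simple, and there is no other eigenvalue $k^2$ with $|k-k_j|\le c$, for some $c>0$ independent of $N$. The gap is therefore at least $cN/2$, which gives (b) for large $N$.

**Step 3: the quartic integrals.** Define $\varphi_j$ by (3.1), using a positive multiple of the eigenvector $w$ at the point $k_jL$. By (3.4),

$$\varphi_j|_e=(\alpha_e^++o(1))e^{ik_jx}+(\alpha_e^-+o(1))e^{-ik_jx},\qquad\sum_{e,\pm}L^0_e|\alpha_e^\pm|^2=1,$$

with $\alpha_e^\pm$ independent of $j$ and $N$. For a resonant quadruple, the expansion of $I_{j_1j_2j_3j_4}$ on the edge $e$ involves the integrals

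$$\int_0^{L_e}e^{i(\epsilon_1k_{j_1}-\epsilon_2k_{j_2}+\epsilon_3k_{j_3}-\epsilon_4k_{j_4})x}\,dx,\qquad\epsilon_i=\pm1 .$$

If $\epsilon_1-\epsilon_2+\epsilon_3-\epsilon_4\neq0$, the integral is $O(1/N)$. If all four signs agree, it is $L_e^0+o(1)$. In the remaining four cases the frequency is $\pm2Q(j_1-j_2)+o(1)$ or $\pm2Q(j_1-j_4)+o(1)$. For a nondegenerate quadruple the integral is then $o(1)$, because $QL^0_e\in2\pi\mathbb Z$. Consequently

$$I_{j_1j_2j_3j_4}=\kappa+o(1),\qquad\kappa=\sum_{e,\pm}L_e^0|\alpha_e^\pm|^4\ge\Big(2\sum_eL_e^0\Big)^{-1},$$

where the last bound is the Cauchy–Schwarz inequality. This proves (c), so $L\in\mathcal O_n$ for large $N$. ∎

## 4. Local existence of solutions

### 4.1. Outline of the proof of Theorem 1.1

We find a fixed point of

$$\Phi(u)(t)=e^{it\Delta}u_0-i\mu\int_0^te^{i(t-t')\Delta}(|u|^2u)(t')\,dt' .$$

In part (1), the $L^4_tL^\infty_x$ bound of Theorem 1.3 controls two factors of the nonlinearity. In part (2), the spectrum is a finite union of progressions in $k$, which reduces the linear estimate to the circle.

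### 4.2. Proof of Theorem 1.1

(1) For $T\le1$ let $Y=C([0,T];H^s)\cap L^4([0,T];L^\infty)$. Theorem 1.3 and Minkowski's inequality give

$$\|e^{it\Delta}u_0\|_Y\le C\|u_0\|_{H^s},\qquad\Big\|\int_0^te^{i(t-t')\Delta}g(t')\,dt'\Big\|_Y\le C\|g\|_{L^1([0,T];H^s)} .$$

By (A.3) and Hölder's inequality in time,

$$\|u_1\overline{u_2}u_3\|_{L^1([0,T];H^s)}\le CT^{1/2}\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y .$$

So $\Phi$ is a contraction on the ball of radius $2CR$ in $Y$ once $T^{1/2}R^2$ is small. The same trilinear bound gives Lipschitz dependence on $u_0$. Applied on successive short intervals, it gives uniqueness in all of $Y$.

(2) Let $L\in\ell\,\mathbb N^{\mathcal E}$. Then $U(kL)$ has period $2\pi/\ell$ in $k$, so the square roots of the eigenvalues lie in finitely many progressions $k_*+(2\pi/\ell)\mathbb Z$. By (A.2), on each edge $e^{it\Delta}f$ is a sum of a fixed number of series

$$\sum_la_l\,e^{\pm i(k_*+2\pi l/\ell)x-i(k_*+2\pi l/\ell)^2t},\qquad\sum_l|a_l|^2\le C\|f\|_2^2 .$$

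Each series is a Galilean transform of an $\ell$-periodic free solution. Bourgain's embedding $X^{0,3/8}\subset L^4$ [7] bounds a periodic free solution in $L^4$ on a time interval of length $T\le1$ by $CT^{1/8}$ times its $L^2$ norm. Hence

$$\|e^{it\Delta}f\|_{L^4([0,T]\times\Gamma)}\le CT^{1/8}\|f\|_2 .$$

The Christ–Kiselev lemma [12] states that an integral operator in time that is bounded from $L^{p_1}$ to $L^{p_2}$, $p_1<p_2$, remains bounded when its kernel is restricted to $t'<t$. Together with duality, it shows that the Duhamel operator maps $L^{4/3}([0,T]\times\Gamma)$ to $L^4([0,T]\times\Gamma)\cap C([0,T];L^2)$, uniformly in $T\le1$. Thus $\Phi$ is a contraction on the ball of radius $2CT^{1/8}R$ in $L^4$ for small $T$, and we conclude as before. ∎

## 5. Instability of the flow

### 5.1. Outline of the proof of Theorem 1.2

Put $\mathcal L=\bigcap_{n\ge10}\mathcal O_n$. This is a dense $G_\delta$ by Baire's theorem. Fix $L\in\mathcal L$, and for each $n$ take $N,J,\lambda,\omega,\kappa,k_j,\varphi_j$ from Theorem 1.4. In this section $o(1)$ refers to $n\to\infty$, and constants do not depend on $n$.

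We have $N\to\infty$ and $J=N^{\gamma/2-o(1)}$. By (A.2),

$$\|\varphi_j\|_\infty+N^{-1}\|\varphi_j'\|_\infty\le C,\qquad|I_{j_1j_2j_3j_4}|\le C,\qquad\kappa\le C .$$

A superposition of the $\varphi_j$ stays concentrated under the linear flow, which gives part (1). For part (2), we show in Lemma 5.1 that the resonant interactions of these modes reduce to the ordinary differential equation $i\partial_\tau V=\mu\kappa|V|^2V$. In Lemma 5.2 we remove all other interactions, using the gap (b). Two nearby solutions of the ordinary differential equation then drift out of phase.

### 5.2. Norm estimates for solutions

Let $0\le s<\gamma/4$ and $\delta,\Theta>0$. Choose $\varsigma\in(2s,\gamma/2)$, and set

$$M=N^\varsigma,\qquad A=\delta N^{-s}M^{1/2},\qquad J_0=\lfloor J/3\rfloor .$$

Then $A\to\infty$, $A^2\le\delta^2N^{\gamma/2}$, and $M/J_0$ is bounded by a negative power of $N$ for large $n$. Fix $K\ge2$ so that $(M/J_0)^{K-1}\le N^{-1}$ for large $n$. For sequences define

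$$[b]_K=M\sup_j\,(1+|j|/M)^K|b_j| .$$

Comparison of sums with integrals gives

$$\|b\|_{\ell^1}+M^{1/2}\|b\|_{\ell^2}\le C[b]_K,\qquad\big[\,|b|*|b'|\,\big]_K\le C[b]_K[b']_K .\tag{5.1}$$

Fix a real $W\in C_0^\infty(-1,1)$ with $\|W\|_2=1/2$. For $a\in[1,2]$ let

$$V_\tau=aWe^{-i\mu\kappa\tau a^2W^2},\qquad\beta_j(\tau)=\frac1{2\pi}\int_{-\pi}^\pi V_\tau(My)e^{-ijy}\,dy .$$

Since $i\partial_\tau V=\mu\kappa|V|^2V$, we have

$$i\beta_j'=\mu\kappa\sum_{j_1-j_2+j_3=j}\beta_{j_1}\overline{\beta_{j_2}}\beta_{j_3},\qquad\sup_{0\le\tau\le\Theta}[\beta(\tau)]_{K+1}\le C .\tag{5.2}$$

Put $\lambda_j=\lambda+j\omega$ and $d_j=k_j^2-\lambda_j$. Consider the finite system

$$ib_j'=A^{-2}d_jb_j+\mu\sum_{j_1-j_2+j_3=j}I_{j_1j_2j_3j}\,b_{j_1}\overline{b_{j_2}}b_{j_3},\qquad b_j(0)=\beta_j(0),\qquad|j|\le J_0,\tag{5.3}$$

with $b_j=0$ for $|j|>J_0$.

**Lemma 5.1.** *For large $n$ the solution of (5.3) exists on $[0,\Theta]$, and $\sup_{[0,\Theta]}[b-\beta]_K\to0$.*

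*Proof.* Insert the restriction of $\beta$ to $|j|\le J_0$ into (5.3). By (5.1) and (5.2), the residual is $o(1)$ in $[\,\cdot\,]_K$. Indeed, it has four parts:

- The discarded tail of $\beta$ has norm $O(M/J_0)$.
- The linear term is $O(A^{-2})$, by (a).
- Replacing $I$ by $\kappa$ on nondegenerate quadruples costs $O(1/n)$, by (c).
- Degenerate quadruples contribute at most $C\|\beta\|_{\ell^2}^2|\beta_j|$ to the $j$th equation, which has norm $O(1/M)$.

By (5.1), the right side of (5.3) is Lipschitz on bounded sets for $[\,\cdot\,]_K$, uniformly in $n$. Gronwall's inequality, applied as long as $[b-\beta]_K\le1$, proves the lemma. ∎

Let $T=\Theta A^{-2}$ and $c_j(t)=Ab_j(A^2t)$, and define

$$v(t)=\sum_{|j|\le J_0}c_j(t)e^{-i\lambda_jt}\varphi_j .$$

**Lemma 5.2.** *For large $n$ the $H^1$ solution $u$ of (1.1) with $u(0)=v(0)$ exists on $[0,T]$, and*

$$\sup_{[0,T]}\|u-v\|_2=o(AN^{-1/2}).$$

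*Proof.* On $H^1$ use the norm

$$\|f\|_X^2=\|f\|_2^2+N^{-2}\|f'\|_2^2=\|(1-N^{-2}\Delta)^{1/2}f\|_2^2,$$

which is preserved by $e^{it\Delta}$. Lemma 5.1, (5.1) and (5.3) give, on $[0,T]$,

$$\|c\|_{\ell^1}\le CA,\qquad\|\dot c\|_{\ell^1}\le CA^3,\qquad\|v\|_\infty+N^{-1}\|v'\|_\infty\le CA .\tag{5.4}$$

Because the numbers $\lambda_j$ form an exact progression,

$$|v|^2v=\sum_{|j|\le3J_0}e^{-i\lambda_jt}g_j,\qquad g_j=\sum_{j_1-j_2+j_3=j}c_{j_1}\overline{c_{j_2}}c_{j_3}\,\varphi_{j_1}\overline{\varphi_{j_2}}\varphi_{j_3}.$$

By (5.4), $\sum_j\|g_j\|_X\le CA^3$ and $\sum_j\|\dot g_j\|_X\le CA^5$.

Let $g_j^\perp=g_j-\langle g_j,\varphi_j\rangle\varphi_j$. By (a) and (b), the operator $\lambda_j+\Delta$ is invertible on the orthogonal complement of $\varphi_j$. Its inverse has norm at most $2N^{-1+1/n}$, both in $L^2$ and in $X$. Define

$$\psi_j=\mu(\lambda_j+\Delta)^{-1}g_j^\perp,\qquad\psi=\sum_{|j|\le3J_0}e^{-i\lambda_jt}\psi_j .$$

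System (5.3) says that $i\dot c_j-d_jc_j=\mu\langle g_j,\varphi_j\rangle$ for $|j|\le J_0$. Therefore

$$(i\partial_t+\Delta)(v+\psi)=\mu|v|^2v+\mathcal R,$$

$$\mathcal R=i\sum_{|j|\le3J_0}e^{-i\lambda_jt}\dot\psi_j-\mu\sum_{J_0<|j|\le3J_0}e^{-i\lambda_jt}\langle g_j,\varphi_j\rangle\varphi_j .$$

By (5.1), $|\langle g_j,\varphi_j\rangle|\le CA^3M^{-1}(1+|j|/M)^{-K}$. So the last sum has $X$-norm at most $CA^3(M/J_0)^{K-1}\le CA^3N^{-1}$. It follows that

$$\sup_{[0,T]}\|\psi\|_X+T\sup_{[0,T]}\|\mathcal R\|_X\le CN^{-1+1/n}A^3=o(AN^{-1/2}),\tag{5.5}$$

since $A^2\le\delta^2N^{\gamma/2}$ and $\gamma<1$.

As long as $u$ exists and $\|u-v\|_\infty\le A$, the Leibniz rule and (5.4) give

$$\big\||u|^2u-|v|^2v\big\|_X\le CA^2\|u-v\|_X .$$

Duhamel's formula for $u-v-\psi$ and (5.5) then yield

$$\|u(t)-v(t)\|_X\le o(AN^{-1/2})+CA^2\int_0^t\|u-v\|_X\,dt' .$$

Since $A^2T=\Theta$, Gronwall's inequality gives $\|u-v\|_X=o(AN^{-1/2})$. By (A.1), this implies $\|u-v\|_\infty=o(A)$. So for large $n$ the bound $\|u-v\|_\infty\le A$ is never saturated. The $H^1$ norm of $u$ stays bounded, and Theorem 1.1(1) with $s=1$ continues $u$ up to time $T$. ∎

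### 5.3. Proof of Theorem 1.2

(1) Let $f=(2J+1)^{-1/2}\sum_{|j|\le J}\varphi_j$ and $u=e^{it\Delta}f$. Then $\|f\|_{H^\sigma}\le CN^\sigma$, $\|u(t)\|_2=1$ and $\|u(t)\|_\infty\le CJ^{1/2}$. We have

$$\int_0^1\|u\|_4^4\,dt=(2J+1)^{-2}\sum I_{j_1j_2j_3j_4}\int_0^1e^{-it(k_{j_1}^2-k_{j_2}^2+k_{j_3}^2-k_{j_4}^2)}\,dt .$$

There are at least $cJ^3$ nondegenerate resonant quadruples, and by (a) and (c) each contributes $\kappa+o(1)$ to the sum. The degenerate ones contribute $O(J^2)$ in total. Since $\omega>N$, the nonresonant ones contribute $O(J^4/N)=o(J^3)$. Hence $\int_0^1\|u\|_4^4\,dt\ge cJ$.

Also $\|u(t)\|_4^4\le CJ$ for all $t$. So $\|u(t)\|_4^4\ge cJ/2$ on a set of times whose measure is bounded below. For such times we interpolate $L^4$ between $L^q$ and $L^\infty$ if $q\le4$, and between $L^2$ and $L^q$ if $q\ge4$. In both cases $\|u(t)\|_q\ge c'J^{1/2-1/q}$. Therefore

$$\|u\|_{L^p([0,1];L^q)}\ge N^{\gamma(\frac14-\frac1{2q})-o(1)},$$

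which contradicts (1.3) in the stated range of $\sigma$.

(2) Fix $\varepsilon\in(0,1)$ and take $\Theta=3|\Gamma|/\varepsilon$. Let $u$ and $\tilde u$ be the solutions from Lemma 5.2 with $a=1$ and $a=1+\varepsilon$. Then $\tilde u(0)=(1+\varepsilon)u(0)$. By Parseval's identity,

$$\|u(0)\|_{H^s}\le(3N)^sA(2\pi M)^{-1/2}\|W\|_2\le\delta/2 .$$

So both data lie in the ball of radius $\delta$, at distance at most $\varepsilon\delta$ from each other.

Let $t_n=(\kappa\varepsilon A^2)^{-1}$. Then $t_n\le T$ and $t_n\to0$. Project $\tilde u(t_n)-u(t_n)$ onto the span of the $\varphi_j$. We apply Lemma 5.2, noting that $N^{-1/2}\le M^{-1/2}$, then Lemma 5.1 with (5.1), and then Parseval's identity. This gives

$$\|\tilde u(t_n)-u(t_n)\|_{H^s}\ge\frac{2^{-s}\delta}{\sqrt{2\pi}}\,\big\|(1+\varepsilon)We^{-i\mu(2+\varepsilon)W^2}-W\big\|_{L^2(\mathbb R)}-o(1).$$

As $\varepsilon\to0$, the norm on the right tends to $\|W(e^{-2i\mu W^2}-1)\|_2>0$. Choose a sequence $\varepsilon\to0$, and for each $\varepsilon$ a sufficiently large $n$. The resulting pairs of solutions have the required properties. ∎

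## Appendix A. Functional spaces on metric graphs

The space $H^1$ consists of the continuous functions on $\Gamma$ that are edgewise in $W^{1,2}$. On each edge $\|f\|_\infty^2\le L_e^{-1}\|f\|_2^2+2\|f\|_2\|f'\|_2$. Hence, for $N\ge1$,

$$\|f\|_\infty\le CN^{1/2}\big(\|f\|_2^2+N^{-2}\|f'\|_2^2\big)^{1/2}.\tag{A.1}$$

An eigenfunction with eigenvalue $k^2>0$ has the form $\alpha_e^+e^{ikx}+\alpha_e^-e^{-ikx}$ on $e$. The Gram matrix of $e^{\pm ikx}$ on $[0,L_e]$ has eigenvalues $L_e\pm|\sin kL_e|/k$. These are bounded below by a positive constant when $k^2$ ranges over the positive spectrum. Thus

$$|\alpha_e^\pm|\le C(\Gamma)\|\varphi\|_2 .\tag{A.2}$$

Finally, for $0<s\le1$,

$$\|fg\|_{H^s}\le C\big(\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}\big).\tag{A.3}$$

For $s=1$ this is the Leibniz rule. For $s<1$, recall that the heat kernel is nonnegative and symmetric, with $\int_\Gamma K_t(x,y)\,dy=1$; see [15] for this standard property of Dirichlet forms. The identity $\lambda^s=c_s\int_0^\infty(1-e^{-t\lambda})t^{-1-s}dt$ then gives

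$$\|(-\Delta)^{s/2}f\|_2^2=\frac{c_s}2\int_0^\infty\!\!\iint_{\Gamma\times\Gamma}K_t(x,y)\,|f(x)-f(y)|^2\,dx\,dy\,\frac{dt}{t^{1+s}} .$$

Inequality (A.3) follows from $|fg(x)-fg(y)|\le\|f\|_\infty|g(x)-g(y)|+\|g\|_\infty|f(x)-f(y)|$.
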